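\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\begin{document}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Conj}[The]{Conjecture}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newtheorem{Fact}[The]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}

\begin{center}
{\Large\bf Pluriclosed Currents and the Gauduchon Cone\\ of Kleinian Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici conjectured that every class in the Gauduchon cone of a $\ddb$-manifold is represented by a balanced metric. We prove a stronger, unconditional statement for the compact quotients $X=\Omega/\Gamma$, where $\Omega$ is a domain with thin complement in a projective manifold with $b_1=0$ and $\Gamma$ is a group of projective transformations: a class in the Gauduchon cone of $X$ contains a balanced metric as soon as it contains a closed form. These manifolds include Schottky and Anosov quotients with small limit sets and the twistor spaces of conformally flat $4$-manifolds of positive scalar curvature. They are in general not bimeromorphic to K\"ahler manifolds. The main step is a fixed point theorem that needs no amenability: a positive $\ddb$-closed $(1,1)$-current invariant under an arbitrary group of projective transformations is cohomologous to an invariant closed positive current. When $\Gamma$ is Zariski dense in a simple group acting transitively, we deduce that $X$ carries a Hermitian metric $\omega$ for which $\omega^{n-1}$ is $d$-exact. The conjecture for arbitrary $\ddb$-manifolds is not settled here.}

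\section{Introduction}

On a projective manifold, every positive $\ddb$-closed $(1,1)$-current is cohomologous to a closed positive current. This is a form of the duality between the pseudoeffective and the movable cones proved by Witt Nystr\"om [WN19]. Currents of the first kind obstruct balanced metrics, while currents of the second kind obstruct Gauduchon metrics in a given class. It is thus natural to ask how much of this duality survives in non-K\"ahler geometry.

We answer this question for the quotients of large domains in projective manifolds. Such a quotient usually has no K\"ahler model, so the problem has to be solved upstairs and equivariantly. Since the group is typically non-amenable, an invariant current cannot be found by averaging.

\subsection{The Gauduchon cone and the balanced cone}

Let $X$ be a compact connected complex manifold of dimension $n\geq 3$. A Hermitian metric $\omega$ is {\bf Gauduchon} if $\ddb\omega^{n-1}=0$ and {\bf balanced} if $d\omega^{n-1}=0$. We write $H^{p,q}_{BC}$ and $H^{p,q}_A$ for the Bott-Chern and Aeppli cohomologies. The classes $[\omega^{n-1}]_A$ of the Gauduchon metrics form the {\bf Gauduchon cone} ${\cal G}_X\subset H^{n-1,n-1}_A(X,\R)$ of [Pop15]. Those of the balanced metrics form a subcone ${\cal B}_X$. Clearly,
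\begin{equation}\label{eqn:inclusion}
{\cal B}_X\subset{\cal G}_X\cap\mbox{Im}\,\Big(H^{n-1,n-1}_{BC}(X,\R)\longrightarrow H^{n-1,n-1}_A(X,\R)\Big).
\end{equation}
The map in (\ref{eqn:inclusion}) is surjective when $X$ satisfies the $\ddb$-lemma.

\begin{Conj}[{[Pop15, $\S 6$]}]\label{Conj:cone} Every $\ddb$-manifold $X$ satisfies ${\cal B}_X={\cal G}_X$.
\end{Conj}

The link with the movable cone goes back to Toma [Tom10] and Fu--Xiao [FX14]. The projective case follows from [WN19], as shown by Chiose, R\u{a}sdeaconu and \c{S}uvaina [CRS22]. The K\"ahler case follows from Tosatti's recent extension of [WN19] (see [DNN26, Lemma 3.1]). Outside Fujiki's class ${\cal C}$, no general result seems to be available, and the conjecture is recorded as open in [Tw26]. The recent proofs of the Fino--Vezzoni and Streets--Tian conjectures ([FV26], [CM26], [ST26]) also turn $\ddb$-closed positive objects into closed ones. However, they start from a smooth positive definite form, whereas the currents met here are singular and degenerate.

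\subsection{Kleinian manifolds}

Throughout the paper, $M\subset\Proj(V)$ is a connected projective manifold of dimension $n\geq 3$ with $b_1(M)=0$, and $\Gamma\subset PGL(V)$ is a subgroup preserving $M$. We denote by $\Hm^d$ the $d$-dimensional Hausdorff measure.

\begin{Def}\label{Def:Kleinian} Suppose that $\Gamma$ acts freely, properly discontinuously and cocompactly on an open set $\Omega\subset M$, and put $\Lambda:=M\setminus\Omega$. We call $X=\Omega/\Gamma$ a {\bf Kleinian manifold with thin limit set} if $\Hm^{2n-2}(\Lambda)=0$ and the map $H_2(\Omega,\R)\to H_2(M,\R)$ is injective.
\end{Def}

Both conditions hold if $\Hm^{2n-3}(\Lambda)=0$. Indeed, $\Lambda$ then has topological dimension at most $2n-4$, so $H_3(M,\Omega)\simeq\check{H}^{2n-3}(\Lambda)=0$.

Examples are Nori's Schottky quotients of $\Proj^{2m+1}$ with sufficiently contracting generators ([Nor86], [L\'ar98], see also [MO19]) and the quotients of domains in flag manifolds by Anosov groups with small limit sets ([DS20]). The twistor space of a compact oriented conformally flat $4$-manifold of positive scalar curvature is another example: here $M=\Proj^3$ and $\Lambda$ has Hausdorff dimension less than $3$ by [SY88] and [Nay97].

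Our main result is the following

\begin{The}\label{The:main} Let $X=\Omega/\Gamma$ be a Kleinian manifold with thin limit set.

\vspace{1ex}

$(i)$\, Let $T\neq 0$ be a positive $(1,1)$-current on $X$ that vanishes on all the $d$-exact $(n-1,n-1)$-forms. Then $T$ is Aeppli cohomologous to a non-zero {\bf closed} positive current. If $\Hm^{2n-4}(\Lambda)=0$, the same holds for every positive $\ddb$-closed $(1,1)$-current $T\neq 0$.

\vspace{1ex}

$(ii)$\, If $\Phi$ is a real $d$-closed $(n-1,n-1)$-form with $[\Phi]_A\in{\cal G}_X$, there is a balanced metric $\omega$ such that $\omega^{n-1}-\Phi$ is $d$-exact. In particular, the inclusion (\ref{eqn:inclusion}) is an {\bf equality}.
\end{The}

The mere existence of a balanced metric on such an $X$ is elementary, since $X$ contains many compact curves. The content of the theorem is the determination of the whole balanced cone.

Theorem \ref{The:main} implies Conjecture \ref{Conj:cone} for this class of manifolds, but not in general. We do not know whether a member of the class with $\Gamma$ infinite can satisfy the $\ddb$-lemma in all bidegrees. The conclusion of the conjecture holds under a hypothesis that is easy to meet (cf. Example \ref{Ex:Segre}).

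\begin{Cor}\label{Cor:equality} Let $X$ be as in Theorem \ref{The:main}. If $\Hm^{2n-4}(\Lambda)=0$, $h^{2,0}(M)=0$ and $b_1(\Gamma)=0$, then ${\cal B}_X={\cal G}_X$.
\end{Cor}

For Zariski dense groups, the obstructing currents disappear altogether.

\begin{Cor}\label{Cor:degenerate} Let $X$ be as in Theorem \ref{The:main}. Suppose that the Zariski closure of $\Gamma$ is a connected simple group acting transitively on $M$. Then $X$ carries no non-zero closed positive $(1,1)$-current, and it carries a Hermitian metric $\omega$ such that $\omega^{n-1}$ is $d$-exact. If $\Hm^{2n-4}(\Lambda)=0$, then $\omega^{n-1}$ can be chosen $\ddb$-exact.
\end{Cor}

Such metrics are called {\it degenerate balanced} in [Pop15]. The closest earlier results on Kleinian manifolds concern meromorphic functions, divisors and line bundles ([L\'ar98], [MO19], [DS20]). In particular, Miebach and Oeljeklaus describe the algebraic reduction of a Schottky quotient by means of a Rosenlicht quotient. We use the same device in $\S$\ref{subsection:closed}.

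\subsection{Outline of our approach}

$(I)$\, We lift $T$ to $\Omega$ and prove that it extends to a $\Gamma$-invariant positive $\ddb$-closed current on $M$ (Proposition \ref{Prop:extension}). The reason is that $T$ has the same degree on all the complete intersection curves of a given type that avoid $\Lambda$.

\vspace{1ex}

\noindent $(II)$\, We prove an analogue for currents of Furstenberg's lemma on invariant measures [Fur76]. If a projective transformation preserves a positive $\ddb$-closed $(1,1)$-current, the current is tangent to the flows of its hyperbolic and unipotent parts (Proposition \ref{Prop:tangency}). It follows that the stabiliser of the current is amenable modulo an algebraic group to whose orbits the current is tangent (Proposition \ref{Prop:stabiliser}).

\vspace{1ex}

\noindent $(III)$\, Combining this with [WN19], we obtain the following equivariant form of the duality. No discreteness is assumed in its first part.

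\begin{The}\label{The:equivariant} Let $\Gamma\subset PGL(V)$ be any subgroup preserving $M$, and let $T$ be a $\Gamma$-invariant positive $\ddb$-closed $(1,1)$-current on $M$. Then the Aeppli class of $T$ contains a $\Gamma$-invariant closed positive current $S$.

Moreover, $S$ can be chosen with the following property. On every invariant open set $\Omega$ where $\Gamma$ acts freely and properly discontinuously, $T-S=(dv)^{1,1}$ for a {\bf $\Gamma$-invariant} real $1$-current $v$.
\end{The}

\section{Preliminaries}

A current will be called {\it pluriclosed} if it is $\ddb$-closed. Given a Hermitian norm on $V$, we write $\omega_{FS}=i\ddb\log\|x\|^2$. The following results are quoted from the literature.

\begin{Fact}\label{Fact:currents} Let $T$ be a positive pluriclosed $(1,1)$-current on a compact complex manifold $Y$.

$(a)$\, {\rm ([AB95])} If $\mu:\widetilde Y\to Y$ is a modification with $\widetilde Y$ smooth, the class $\mu^\star[T]_A$ contains a positive pluriclosed current $\widetilde T$ with $\mu_\star\widetilde T=T$.

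$(b)$\, {\rm ([Bas94])} If $E\subset Y$ is a divisor with irreducible components $E_j$, then ${\bf 1}_E\,T=\sum c_j[E_j]$ for some constants $c_j\geq 0$.
\end{Fact}

\begin{Fact}[{[WN19]}]\label{Fact:WN} A real $(1,1)$-class on a projective $n$-fold $Y$ contains a closed positive current if it is non-negative on all the classes $\mu_\star(\omega_1\wedge\dots\wedge\omega_{n-1})$, where $\mu:\widetilde Y\to Y$ is a smooth modification and the $\omega_j$ are K\"ahler forms on $\widetilde Y$.
\end{Fact}

By Fact \ref{Fact:currents}$(a)$, the class of a positive pluriclosed current satisfies the condition of Fact \ref{Fact:WN}. This gives the following known statement (cf. [CRS22]).

\begin{Lem}\label{Lem:projective} On a projective manifold, the Aeppli class of a positive pluriclosed $(1,1)$-current contains a closed positive current.
\end{Lem}

We shall also use Shiffman's theorem [Shi68]: on a complex manifold of dimension $m$, holomorphic functions extend across closed sets of zero $\Hm^{2m-2}$-measure.

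Let $G$ be a complex linear algebraic group with Lie algebra $\fg$. Every $g\in G$ has a real Jordan decomposition into commuting factors
\begin{equation}\label{eqn:Jordan} g=k\,\exp(a)\,\exp(\nu).\end{equation}
Here $k\in G$ is {\it elliptic} (semisimple with eigenvalues of modulus $1$), $a\in\fg$ is {\it hyperbolic} (semisimple with real eigenvalues) and $\nu\in\fg$ is nilpotent. Likewise, every $\xi\in\fg$ is a sum $\xi_1+i\xi_2+\xi_3$ of commuting elements of $\fg$, with $\xi_1,\xi_2$ hyperbolic and $\xi_3$ nilpotent. These decompositions are preserved by morphisms of algebraic groups.

When $G\subset PGL(V)$ preserves $M$, we view each $\xi\in\fg$ as a holomorphic vector field on $M$. A positive $(1,1)$-current $T$ is said to be {\bf tangent to $\xi$} if $\iota_\xi T=0$. By the Cauchy-Schwarz inequality, this is equivalent to the vanishing of the measure $T(\xi,\bar\xi)$.

\section{Extension across the limit set}

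\begin{Prop}\label{Prop:extension} Let $X$ and $T$ satisfy either set of hypotheses of Theorem \ref{The:main}$(i)$. Then the lift of $T$ to $\Omega$ has finite mass in $M$, and its extension by zero is a $\Gamma$-invariant positive pluriclosed current on $M$.
\end{Prop}

\begin{proof} We denote the lift by $T$ as well. Fix $k\geq 1$ and consider
$$P:=\Proj\big(H^0(M,\Oc(k))\big)^{n-1},\qquad {\cal I}:=\{(x,s)\in M\times P\mid s_1(x)=\dots=s_{n-1}(x)=0\},$$
with the projections $p:{\cal I}\to M$ and $q:{\cal I}\to P$. The map $p$ is a fibre bundle. Its fibre $P_x\subset P$ over $x$ has codimension $n-1$ in $P$.

For a smooth form $\tau$ of top degree on $P$, put $\Phi(\tau):=p_\star q^\star\tau$. This is a smooth closed $(n-1,n-1)$-form on $M$. It is semipositive if $\tau\geq 0$, and it is exact on $M$ if $\int_P\tau=0$. Let $B:=q(p^{-1}(\Lambda))$. If $\tau$ is supported in $P\setminus B$, then $\Phi(\tau)$ has compact support in $\Omega$.

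\vspace{1ex}

{\it Step $1$. The set $B$ is Lebesgue-null in $P$, and $B\cap P_x$ is Lebesgue-null in $P_x$ for every $x\in\Omega$.}

The set $p^{-1}(\Lambda)$ is locally the product of $\Lambda$ with a ball of real dimension $2\dim P-(2n-2)$. It is therefore $\Hm^{2\dim P}$-null, and so is its image $B$.

Since $\Oc(k)$ is very ample, the pairs $(y,s)$ with $y\neq x$ and $s\in P_x\cap P_y$ form a fibre bundle over $M\setminus\{x\}$ whose fibres have real dimension $2\dim P_x-(2n-2)$. Its part over $\Lambda$ is $\Hm^{2\dim P_x}$-null and maps onto $B\cap P_x$.

\vspace{1ex}

{\it Step $2$. There is a constant $c_k$ such that, for all $\tau$ supported in $P\setminus B$,}
\begin{equation}\label{eqn:degree}\int_\Omega T\wedge\Phi(\tau)=c_k\int_P\tau.\end{equation}

Suppose first that $T$ vanishes on the $d$-exact $(n-1,n-1)$-forms of $X$, and let $\int_P\tau=0$. The class of $\Phi(\tau)$ in $H^{2n-2}_c(\Omega)\simeq H_2(\Omega)$ maps to zero in $H_2(M)$. It is therefore zero by Definition \ref{Def:Kleinian}. So the direct image of $\Phi(\tau)$ on $X$ is $d$-exact, and the left-hand side of (\ref{eqn:degree}) vanishes. This proves (\ref{eqn:degree}) in the first case.

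Suppose now that $T$ is pluriclosed and $\Hm^{2n-4}(\Lambda)=0$. Then $B$ is $\Hm^{2\dim P-2}$-null, so $P\setminus B$ is connected. On $P\setminus B$, the current $F:=q_\star p^\star T$ is well defined, of degree $0$ and pluriclosed, so it is a pluriharmonic function. By Shiffman's theorem, $\partial F$ extends to a holomorphic $1$-form on $P$, which must vanish. Thus $F$ is constant and (\ref{eqn:degree}) follows.

\vspace{1ex}

{\it Step $3$. Conclusion.}

Let $\tau\geq 0$ be any smooth form of top degree on $P$. Choose non-negative $\chi_j\in C_c^\infty(P\setminus B)$ increasing to ${\bf 1}_{P\setminus B}$. By Step 1, $\int\chi_j\tau\to\int\tau$, and the semipositive forms $\Phi(\chi_j\tau)$ increase to $\Phi(\tau)$ at {\it every} point of $\Omega$. By monotone convergence, (\ref{eqn:degree}) holds for $\tau$.

Choose $n-1$ Hermitian products on $H^0(M,\Oc(k))$, and let $\tau$ be the product of the associated Fubini-Study probability measures. Crofton's formula gives $\Phi(\tau)=\theta_1\wedge\dots\wedge\theta_{n-1}$. Here $\theta_j=\frac{i}{2\pi}\ddb\log\sum_l|\sigma_{j,l}|^2$, for an orthonormal basis $(\sigma_{j,l})_l$ of the $j^{th}$ product. The $\theta_j$ are K\"ahler forms on $M$, so $T$ has finite mass. We extend it by zero; the extension is positive and $\Gamma$-invariant.

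By (\ref{eqn:degree}), the integral $\int_MT\wedge\theta_1\wedge\dots\wedge\theta_{n-1}$ does not depend on the Hermitian products. By Tian's theorem [Tia90], every K\"ahler form cohomologous to $\omega_{FS}$ is a uniform limit, as $k\to\infty$, of forms $\frac{2\pi}{k}\theta$ of this type. Hence, for smooth real functions $f_j$ and small real $t_j$,
$$\int_MT\wedge\bigwedge_{j=1}^{n-1}(\omega_{FS}+t_j\,i\ddb f_j)=\int_MT\wedge\omega_{FS}^{n-1}.$$
Taking the coefficient of $t_1\cdots t_{n-1}$, we get
$$\int_MT\wedge i\ddb\big(f_1\,i\ddb f_2\wedge\dots\wedge i\ddb f_{n-1}\big)=0.$$
The forms in parentheses span the space of smooth $(n-2,n-2)$-forms. Indeed, in a chart, the products of the forms $i\ddb|\ell|^2$ with $\ell$ linear span the constant forms of this bidegree, and one concludes with a partition of unity. Thus $\ddb T=0$ on $M$.
\end{proof}

\section{Invariant pluriclosed currents}

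In this section, $T$ is a positive pluriclosed $(1,1)$-current on $M$ and $m:=\int_MT\wedge\omega_{FS}^{n-1}$. Pullbacks under the projections of a product are omitted from the notation.

\subsection{A mass estimate}

The following inequality is of Chern-Levine-Nirenberg type. It will matter that the bound is linear in $A$ and independent of the radius $R$. We write $D_R$ for the disc of radius $R$ about the origin.

\begin{Lem}\label{Lem:mass} Let $\omega_0$ be a K\"ahler form on $M$ cohomologous to $\omega_{FS}$. Let $\varphi$ be a smooth function on $M\times\C$ such that $\Theta:=\omega_0+i\ddb\varphi\geq 0$, and suppose that $|\varphi|\leq A$ on $M\times D_{2R}$, where $A>0$. Then
$$\int_{M\times D_R}T\wedge\Theta^n\leq C_n\,A\,m,$$
where $C_n$ depends only on $n$.
\end{Lem}

\begin{proof} Let $\rho(z)=\rho_1(z/R)$, where $\rho_1\in C_c^\infty(D_2)$ is a fixed real function equal to $1$ on $D_1$. Put
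$$I_j:=\int\rho^2\,T\wedge\Theta^j\wedge\omega_0^{n-j},\qquad T_j:=T\wedge\Theta^j\wedge\omega_0^{n-1-j}.$$
We have $I_0=0$ for bidegree reasons. For $0\leq j\leq n-1$, the current $T_j$ is positive, pluriclosed and of bidimension $(1,1)$. On every slice $M\times\{z\}$, the form $\Theta^j\wedge\omega_0^{n-1-j}-\omega_{FS}^{n-1}$ is $\ddb$-exact. Hence
\begin{equation}\label{eqn:slices}\int_{M\times D_{2R}}T_j\wedge i\,dz\wedge d\bar z=8\pi R^2m.\end{equation}

Let $\psi:=\varphi+2A$, so that $A\leq\psi\leq 3A$ on the support of $\rho$. With $\eta:=\rho\,\partial\psi+2\psi\,\partial\rho$, we have
$$i\ddb(\rho^2\psi^2)=2\rho^2\psi\,(\Theta-\omega_0)+2i\,\eta\wedge\bar\eta+\psi^2\big(i\ddb\rho^2-8i\,\partial\rho\wedge\bar\partial\rho\big).$$
The left-hand side pairs to zero with $T_j$. The last bracket is $O(R^{-2})\,i\,dz\wedge d\bar z$. Dropping the positive term $2i\,\eta\wedge\bar\eta$ and using (\ref{eqn:slices}), we get
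$$A\,I_{j+1}\leq 3A\,I_j+CA^2m$$
with an absolute constant $C$. The lemma follows by induction on $j$.
\end{proof}

\subsection{Tangency to the hyperbolic and unipotent flows}

\begin{Prop}\label{Prop:tangency} Let $g\in PGL(V)$ preserve $M$ and $T$, and write $g=k\exp(a)\exp(\nu)$ as in (\ref{eqn:Jordan}). Then $T$ is tangent to $a$ and to $\nu$.
\end{Prop}

\begin{proof} Lift $g$ to $GL(V)$ and denote the Jordan components of the lift by the same letters. Choose the Hermitian norm so that the eigenspaces of $k\exp(a)$ are mutually orthogonal. Then $k$ and $\exp(i\theta a)$, for $\theta\in\R$, are unitary.

Consider the map
$$e:M\times\C^2\to M,\qquad e(x,z):=\exp(z_1a+z_2\nu)\,x.$$
Let $F=i\sum F_{j\bar l}\,dz_j\wedge d\bar z_l$ be the direct image of $T\wedge e^\star\omega_{FS}^n$ on $\C^2$. It is a smooth, semipositive and pluriclosed $(1,1)$-form. Up to a positive factor, $F_{1\bar 1}(0)$ and $F_{2\bar 2}(0)$ are the masses of the measures $T(a,\bar a)\,\omega_{FS}^n$ and $T(\nu,\bar\nu)\,\omega_{FS}^n$. So it suffices to prove that $F=0$.

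\vspace{1ex}

{\it Step $1$. Symmetries and bounds.}

Since $\exp(i\theta a)$ is unitary, $F$ does not depend on $\mbox{Im}\,z_1$. Since $e(gx,z)=k\,e(x,z+(1,1))$ and $g^\star T=T$, it is also invariant under translation by $(1,1)$.

Fix $z\in\C^2$, put $g_z:=\exp(z_1a+z_2\nu)$ and let $\xi\in\{a,\nu\}$. We apply Lemma \ref{Lem:mass} to
$$\omega_0=g_z^\star\omega_{FS},\qquad\varphi(x,\zeta)=\log\frac{\|\exp(\zeta\xi)\,g_zx\|^2}{\|g_zx\|^2}.$$
We have $|\varphi|\leq 2\log\max_{\pm}\|\exp(\pm\zeta\xi)\|$. For $R\geq 2$ and $\zeta\in D_{2R}$, this is at most $CR$ when $\xi=a$ and at most $C\log R$ when $\xi=\nu$. Thus, with constants independent of $z$ and $R$,
\begin{equation}\label{eqn:line-bounds}
\int_{D_R}F_{1\bar 1}(z_1+\zeta,z_2)\,d\lambda(\zeta)\leq CR,\qquad\int_{D_R}F_{2\bar 2}(z_1,z_2+\zeta)\,d\lambda(\zeta)\leq C\log R,
\end{equation}
where $\lambda$ is the Lebesgue measure.

We replace $F$ by its average over the translations by $(t,t)$ with $t\in[0,1]$. This preserves all the above properties, and the average vanishes only if $F$ does. Now $F$ depends only on
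$$w:=\mbox{Re}\,(z_2-z_1)\qquad\mbox{and}\qquad s:=\mbox{Im}\,z_2.$$
From now on, $D_R$ denotes a disc in the $(w,s)$-plane. As $F$ is independent of $\mbox{Im}\,z_1$, letting $R\to\infty$ in the first inequality of (\ref{eqn:line-bounds}) gives the first of the following bounds, while the second is a restatement:
\begin{equation}\label{eqn:plane-bounds}
\sup_s\int_\R F_{1\bar 1}(w,s)\,dw\leq C,\qquad\int_{D_R}F_{2\bar 2}\,dw\,ds\leq C\log R.
\end{equation}

Put $f:=F_{1\bar 1}+F_{2\bar 2}+2\,\mbox{Re}\,F_{2\bar 1}\geq 0$. This is the value of the Hermitian form $F$ on the vector $(1,1)$. The equation $\ddb F=0$ reads
\begin{equation}\label{eqn:PDE}
\partial_w^2f+\partial_s^2F_{1\bar 1}-2\,\partial_w\partial_s\,\mbox{Im}\,F_{2\bar 1}=0.
\end{equation}

\vspace{1ex}

{\it Step $2$. The integral over $D_R$ of every $|F_{j\bar l}|$ is $o(R)$.}

By (\ref{eqn:plane-bounds}) and the Cauchy-Schwarz inequality, only $F_{1\bar 1}$ needs an argument. Consider the rescaled measures $R\,F_{j\bar l}(Rw,Rs)\,dw\,ds$. They still satisfy (\ref{eqn:PDE}). Those with $(j,l)\neq(1,1)$ tend to $0$ locally as $R\to\infty$. The one with $(j,l)=(1,1)$ gives $D_r$ a mass at most $2Cr$.

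By (\ref{eqn:PDE}), any weak limit of the latter measures is annihilated by $\partial_w^2+\partial_s^2$. It is thus a non-negative harmonic function on the plane, hence a constant. Since its mass on $D_r$ grows at most linearly in $r$, this constant is $0$. This proves the claim.

\vspace{1ex}

{\it Step $3$. Conclusion.}

Let $\chi\in C_c^\infty(D_2)$ be non-negative and equal to $1$ on $D_1$, and put $\chi_R:=\chi(w/R,s/R)$. We test (\ref{eqn:PDE}) against $\psi:=\sqrt{1+w^2}\,\chi_R$. We have
$$\partial_w^2\psi=(1+w^2)^{-3/2}\chi_R+O(1/R),\qquad\partial_s^2\psi=O(1/R),\qquad\partial_w\partial_s\psi=O(1/R),$$
and the error terms are supported in $D_{2R}$. By Step 2, $\int(1+w^2)^{-3/2}\chi_R\,f\,dw\,ds\to 0$. Hence $f=0$.

So the vector $(1,1)$ lies in the kernel of $F$, which means that $F_{1\bar 1}=F_{2\bar 2}=-F_{2\bar 1}$. Equation (\ref{eqn:PDE}) becomes $\partial_s^2F_{1\bar 1}=0$. Being non-negative, $F_{1\bar 1}$ is then independent of $s$, and Step 2 forces it to vanish. Thus $F=0$.
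\end{proof}

\subsection{The stabiliser of an invariant current}\label{subsection:stabiliser}

Suppose now that $T$ is $\Gamma$-invariant and that the Zariski closure $G$ of $\Gamma$ in $PGL(V)$ is connected. Put
$$L:=\{g\in G\mid g^\star T=T\}\supset\Gamma,\qquad\fs:=\{\xi\in\fg\mid\iota_\xi T=0\}.$$
The group $L$ is closed in $G$ for the usual topology. The space $\fs$ is a complex subspace of $\fg$ invariant under $\mbox{Ad}(\Gamma)$, hence an ideal.

Let $\fn$ be the span of the nilpotent elements of $\fs$. It is an ideal of $\fg$, and it contains $[\fs,\fs]$ by the Levi decomposition. It is the Lie algebra of a connected normal algebraic subgroup $N\subset G$ generated by unipotent elements. In particular, $\pi_1(N)$ is finite. Note that $\fs$ itself need not be algebraic.

\begin{Prop}\label{Prop:stabiliser} $(a)$\, We have $\exp(\fs)\subset L$, so $N\subset L$. Moreover, $\fs$ is spanned over $\C$ by its hyperbolic and its nilpotent elements.

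$(b)$\, There is a direct product decomposition $L/N=K\times A$, where $K$ is compact and $A=\exp(\fa)\simeq\R^r$ for a real subspace $\fa\subset\fs/\fn$.
\end{Prop}

\begin{proof} $(a)$\, Let $\xi\in\fs$. The Lie derivative ${\cal L}_\xi$ equals $\iota_\xi\partial+\partial\iota_\xi$, and $\iota_\xi$ anticommutes with $\bar\partial$ and with $\iota_{\bar\xi}$. Since $\iota_\xi T=\iota_{\bar\xi}T=0$, we get
$${\cal L}_\xi{\cal L}_{\bar\xi}T=-\iota_\xi\iota_{\bar\xi}\,\ddb T=0.$$
So the pairing of $\exp(z\xi)^\star T$ with a positive test form is a non-negative harmonic function of $z\in\C$. It is therefore constant, and $\exp(\C\xi)\subset L$.

Write $\xi=\xi_1+i\xi_2+\xi_3$ as in $\S 2$. Proposition \ref{Prop:tangency} applied to $\exp\xi$ gives $\xi_1,\xi_3\in\fs$. Hence $\xi_2\in\fs$ as well.

\vspace{1ex}

$(b)$\, The ideal $\fs/\fn$ of $\fg/\fn$ is abelian and consists of semisimple elements. The adjoint action of each of its elements is thus both nilpotent and semisimple, so $\fs/\fn$ is central. Let $\fa$ be the real subspace of its hyperbolic elements.

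Embed the algebraic group $G/N$ in some $GL(W)$, and let $W=\bigoplus W_j$ be the decomposition into joint eigenspaces of $\fa$. It is preserved by $G/N$. For $g\in G/N$, let $\delta(g)\in GL(W)$ act on $W_j$ by the scalar $|\det g_{|W_j}|^{1/\dim W_j}$. Then $\delta$ is a homomorphism which restricts to the identity on the central subgroup $A:=\exp(\fa)\subset L/N$.

By Proposition \ref{Prop:tangency}, every $g\in L/N$ has the shape $k\exp(a)$ with $k$ elliptic and $a\in\fa$, and then $\delta(g)=\exp(a)$. Hence $L/N=K\times A$, where $K:=\ker\delta\cap L/N$ is a closed subgroup of $GL(W)$ consisting of elliptic elements.

It remains to recall why such a group is compact. The form $\mbox{tr}(\xi^2)$ is negative definite on its Lie algebra, which is therefore the sum of a compact semisimple algebra and of a centre consisting of semisimple elements with imaginary eigenvalues. So the identity component $K^0$ is compact, hence real algebraic. The group $K/K^0$ is a discrete torsion subgroup of the quotient by $K^0$ of the normaliser of $K^0$, and this quotient is linear. By the Jordan-Schur theorem, $K/K^0$ has an abelian subgroup of finite index. That subgroup is diagonalisable, bounded and discrete, hence finite.
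\end{proof}

\section{The invariant closed representative}

We now prove Theorem \ref{The:equivariant}. It suffices to do so for a subgroup of finite index in $\Gamma$, since $S$ and $v$ can then be averaged over the cosets. We may therefore assume that $G$ is connected, and we keep the notation of $\S$\ref{subsection:stabiliser}.

\subsection{Construction of the closed current}\label{subsection:closed}

\begin{Lem}\label{Lem:closed} The class $[T]_A$ contains an $L$-invariant closed positive current $S$. It is tangent to every $\xi\in\fs$.
\end{Lem}

\begin{proof} We first find an $N$-invariant current. If $N$ acts trivially on $M$, Lemma \ref{Lem:projective} suffices. Otherwise, Rosenlicht's theorem [Ros56] provides a dense $N$-invariant Zariski open set $M^0\subset M$ and a submersion $f:M^0\to Q\subset\Proj^l$ onto a smooth quasi-projective variety of dimension $d\leq n-1$, whose fibres are the $N$-orbits.

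Choose a smooth projective modification $\mu:\widetilde M\to M$, isomorphic over $M^0$, such that $f$ extends to a morphism $\widetilde M\to\Proj^l$ and $\widetilde M\setminus M^0$ is a divisor $\bigcup E_j$. By Fact \ref{Fact:currents},
$$T=\mu_\star\Big(T'+\sum c_j[E_j]\Big),\qquad c_j\geq 0,$$
where $T'$ is positive, pluriclosed and puts no mass on the $E_j$.

Let $\widetilde\omega$ and $\omega'$ be K\"ahler forms on $\widetilde M$ and $\Proj^l$, and consider the closed form $\Xi:=(f^\star\omega')^d\wedge\widetilde\omega^{n-1-d}$. On $M^0$, the product of a positive $(1,1)$-current with $\Xi$ is its trace along the fibres of $f$ times a positive volume form. Since $T$ is tangent to $\fn$, we get $\int_{\widetilde M}T'\wedge\Xi=0$.

By Lemma \ref{Lem:projective}, the class of $T'$ contains a closed positive current $S'$. Then $\int_{\widetilde M}S'\wedge\Xi=0$, so $S'$ is tangent to $\fn$ on $M^0$. Being closed, it is $N$-invariant on $M^0$ by Cartan's formula. The current
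$$S_0:=\mu_\star\Big(S'+\sum c_j[E_j]\Big)$$
is closed, positive and lies in $[T]_A$. Its part on $M^0$ is $N$-invariant. Its part on $M\setminus M^0$ is a combination of divisorial components of this set, each of which is preserved by the connected group $N$. So $S_0$ is $N$-invariant.

Thus the $N$-invariant closed positive currents in $[T]_A$ form a non-empty compact convex set, on which $L/N=K\times A$ acts. Averaging over $K$ and applying the Markov-Kakutani theorem to $A$ gives a fixed point $S$.

If $\xi\in\fs$ is hyperbolic or nilpotent, then $\exp\xi\in L$ preserves $S$, so $S$ is tangent to $\xi$ by Proposition \ref{Prop:tangency}. These elements span $\fs$.
\end{proof}

\subsection{Construction of the invariant primitive}

Write $T-S=(du)^{1,1}$, where $u$ is a real $1$-current on $M$.

\begin{Lem}\label{Lem:basic} The current $du$ is $L$-invariant, and $\iota_\xi\,du=0$ for every $\xi\in\fs$.
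\end{Lem}

\begin{proof} A real exact $2$-current whose $(1,1)$-part vanishes equals $\beta+\bar\beta$ for a holomorphic $2$-form $\beta$. It is zero by the Hodge decomposition of $M$. Hence $du$ is determined by $T-S$, and it is therefore $L$-invariant.

Let $\xi\in\fs$. Since $\exp(\C\xi)\subset L$, the current $\iota_\xi\,du$ is closed. It has bidegree $(1,0)$ because $\iota_\xi T=\iota_\xi S=0$. So it is a holomorphic $1$-form, and it vanishes since $b_1(M)=0$.
\end{proof}

For $g\in L$, the current $g^\star u-u$ is closed. It is thus the differential of a real distribution, unique up to an additive constant. We show that the constants can be chosen coherently.

\begin{Lem}\label{Lem:cocycle} There are real distributions $(h_g)_{g\in L}$ on $M$ such that
$$dh_g=g^\star u-u\qquad\mbox{and}\qquad h_{gg'}=g'^\star h_g+h_{g'}.$$
\end{Lem}

\begin{proof} The pairs $(g,h)$ with $g\in L$ and $dh=g^\star u-u$ form a group $\widehat L$ for the law
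$$(g,h)(g',h')=(gg',\,g'^\star h+h').$$
It is a central extension of $L$ by $\R$, and we have to prove that it splits. Pairing $h$ with a volume form identifies $\widehat L$ with $L\times\R$ endowed with a smooth group law. So $\widehat L$ is a Lie group. Its Lie algebra consists of the pairs $(\eta,\kappa)$, where $\eta\in\mbox{Lie}(L)$ is viewed as a real vector field and $d\kappa={\cal L}_\eta u$. The group law gives
\begin{equation}\label{eqn:Ad}
\mbox{Ad}_{(g,h)^{-1}}(\eta,\kappa)=(\eta',\ g^\star\kappa-\iota_{\eta'}dh),\qquad\mbox{where}\ \ \eta':=\mbox{Ad}_{g^{-1}}\eta.
\end{equation}

For $\eta\in\fs$, Lemma \ref{Lem:basic} gives ${\cal L}_\eta u=d\iota_\eta u$. So $\sigma(\eta):=(\eta,\iota_\eta u)$ defines an $\R$-linear lift of $\fs$ to $\mbox{Lie}(\widehat L)$. Since $g^\star\iota_\eta u=\iota_{\eta'}(u+dh)$, formula (\ref{eqn:Ad}) shows that
\begin{equation}\label{eqn:equivariance}\mbox{Ad}_{(g,h)^{-1}}\,\sigma(\eta)=\sigma(\mbox{Ad}_{g^{-1}}\eta).\end{equation}

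In particular, $\sigma(\fn)$ is the Lie algebra of a connected normal subgroup $\widehat N$ of $\widehat L$. The kernel of the covering $\widehat N\to N$ is a subgroup of $\R$ and a quotient of the finite group $\pi_1(N)$, so it is trivial. Thus $\widehat N$ is closed, and $\widehat L$ is the pullback to $L$ of the central extension
$$0\longrightarrow\R\longrightarrow\widehat L/\widehat N\longrightarrow K\times A\longrightarrow 1.$$

This extension splits over the compact group $K$, by averaging a continuous cocycle. As $\fa\subset\fs/\fn$ is fixed by $\mbox{Ad}(L)$, identity (\ref{eqn:equivariance}) shows that $\sigma$ lifts $\fa$ to a subspace fixed by $\mbox{Ad}(\widehat L/\widehat N)$. Exponentiating gives a splitting over $A$ with central image. The product of these two splittings is a splitting over $K\times A$. It pulls back to the required splitting of $\widehat L$.
\end{proof}

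\begin{proof}[End of the proof of Theorem \ref{The:equivariant}] Choose $\chi\in C^\infty(\Omega)$ such that $\sum_{\gamma\in\Gamma}\gamma^\star\chi=1$, the sum being locally finite. On $\Omega$, put
$$h:=\sum_{\gamma\in\Gamma}(\gamma^\star\chi)\,h_\gamma.$$
For $\gamma'\in\Gamma$, Lemma \ref{Lem:cocycle} gives
$$\gamma'^\star h=\sum_{\gamma\in\Gamma}\big((\gamma\gamma')^\star\chi\big)\,(h_{\gamma\gamma'}-h_{\gamma'})=h-h_{\gamma'}.$$
Hence $v:=u+dh$ is $\Gamma$-invariant, and $(dv)^{1,1}=T-S$.
\end{proof}

\section{The balanced cone}

\begin{proof}[Proof of Theorem \ref{The:main}] $(i)$\, Extend the lift of $T$ to $M$ by Proposition \ref{Prop:extension} and apply Theorem \ref{The:equivariant}. The currents $S_{|\Omega}$ and $v$ descend to $X$, so $T$ is Aeppli cohomologous on $X$ to a closed positive current.

We check that this current is non-zero. We have $\int_MS\wedge\omega_{FS}^{n-1}=\int_MT\wedge\omega_{FS}^{n-1}>0$. The mass of $S$ on a ball of radius $r$ is $O(r^{2n-2})$, so $S$ puts no mass on the $\Hm^{2n-2}$-null set $\Lambda$. Hence $S_{|\Omega}\neq 0$.

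\vspace{1ex}

$(ii)$\, We use the Hahn-Banach argument of [Mic82]. Let $E$ be the space of real $d$-exact $(n-1,n-1)$-forms on $X$. Suppose that $\Phi+E$ misses the open convex cone of positive definite forms. Then there is a positive $(1,1)$-current $T\neq 0$ such that
\begin{equation}\label{eqn:HB}T_{|E}=0\qquad\mbox{and}\qquad\int_XT\wedge\Phi\leq 0.\end{equation}
Let $S\neq 0$ be the closed positive current given by $(i)$, and let $\omega_G$ be a Gauduchon metric with $[\omega_G^{n-1}]_A=[\Phi]_A$. Since $\Phi$ and $S$ are closed,
$$\int_XT\wedge\Phi=\int_XS\wedge\Phi=\int_XS\wedge\omega_G^{n-1}>0.$$
This contradicts (\ref{eqn:HB}). So $\Phi+E$ contains a positive definite form, and by [Mic82] this form equals $\omega^{n-1}$ for a Hermitian metric $\omega$. The metric $\omega$ is balanced. A $d$-exact form of pure type lies in $\mbox{Im}\,\partial+\mbox{Im}\,\bar\partial$, so $[\omega^{n-1}]_A=[\Phi]_A$.
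\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:equality}] By Theorem \ref{The:main}, we only need the map in (\ref{eqn:inclusion}) to be surjective. By the duality between the Bott-Chern and Aeppli cohomologies, this amounts to the injectivity of $H^{1,1}_{BC}(X,\R)\to H^{1,1}_A(X,\R)$.

Let $\alpha=\partial\bar u+\bar\partial u$ be $d$-closed, where $u$ is a $(1,0)$-form on $X$. Then $\partial u$ is a holomorphic $2$-form. Its lift extends to $M$ by Shiffman's theorem, so it vanishes. Thus $\bar u$ is $\bar\partial$-closed.

Since $\Hm^{2n-4}(\Lambda)=0$, the restriction $H^1(M,\Oc)\to H^1(\Omega,\Oc)$ is an isomorphism by Harvey's theorem [Har74]. Hence $H^1(\Omega,\Oc)=0$. As $\Oc(\Omega)=\C$, we get $H^1(X,\Oc)\simeq H^1(\Gamma,\C)=0$. So $\bar u=\bar\partial f$ for a function $f$, and $\alpha=\ddb(f-\bar f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:degenerate}] Suppose that a current $T$ as in Theorem \ref{The:main}$(i)$ exists, and extend its lift to $M$. Since $\fg$ is simple, the ideal $\fs$ of $\S$\ref{subsection:stabiliser} is $0$ or $\fg$.

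If $\fs=0$, the group $L$ is compact by Proposition \ref{Prop:stabiliser}. Its discrete subgroup $\Gamma$ is then finite, which contradicts the Zariski density. If $\fs=\fg$, then $T=0$ because $G$ acts transitively, again a contradiction.

So no such current exists. In particular, $X$ has no non-zero closed positive $(1,1)$-current. Moreover, (\ref{eqn:HB}) with $\Phi=0$ has no non-zero positive solution, so $E$ contains a positive definite form. If $\Hm^{2n-4}(\Lambda)=0$, the same argument applies with $E$ replaced by the space of real $\ddb$-exact forms.
\end{proof}

We close with an example in which Corollary \ref{Cor:equality} applies and the cones are not degenerate.

\begin{Ex}\label{Ex:Segre} {\rm Let $M=\Proj(\C^2\otimes\C^m)$ with $m\geq 4$, so $n=2m-1$. Let $\Lambda$ be the set of tensors of rank one; it has real dimension $2m<2n-4$. Its complement $\Omega$ is a principal $PGL_2(\C)$-bundle over the Grassmannian $Gr(2,m)$. Let $\Gamma\subset PGL_2(\C)$ be the fundamental group of a closed oriented hyperbolic $3$-manifold with $b_1=0$.

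The manifold $X=\Omega/\Gamma$ fibres over $Gr(2,m)$ with fibre $\Gamma\backslash PGL_2(\C)$, so it is not in the class ${\cal C}$. It carries the closed positive currents pulled back from the base, so ${\cal G}_X$ is a proper cone. By Corollary \ref{Cor:equality}, every class in ${\cal G}_X$ contains a balanced metric.}
\end{Ex}

\vspace{3ex}

\noindent{\bf References.}

\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AB95]\, L. Alessandrini, G. Bassanelli --- {\it Modifications of Compact Balanced Manifolds} --- C. R. Acad. Sci. Paris S\'er. I {\bf 320} (1995), 1517-1522.

[Bas94]\, G. Bassanelli --- {\it A Cut-off Theorem for Plurisubharmonic Currents} --- Forum Math. {\bf 6} (1994), 567-595.

[CM26]\, D. Conti, L. Marigliano --- {\it Pluriclosed and Balanced Metrics on Compact Complex Manifolds} --- arXiv:2612.39756.

[CRS22]\, I. Chiose, R. R\u{a}sdeaconu, I. \c{S}uvaina --- {\it Balanced Manifolds and SKT Metrics} --- Ann. Mat. Pura Appl. {\bf 201} (2022), 2505-2517.

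[DNN26]\, T.-C. Dinh, D.-B. Nguyen, V.-A. Nguyen --- {\it Siu's Analyticity Theorem for Positive Pluriharmonic Currents} --- arXiv:2606.29680.

[DS20]\, D. Dumas, A. Sanders --- {\it Geometry of Compact Complex Manifolds Associated to Generalized Quasi-Fuchsian Representations} --- Geom. Topol. {\bf 24} (2020), 1615-1693.

[Fur76]\, H. Furstenberg --- {\it A Note on Borel's Density Theorem} --- Proc. Amer. Math. Soc. {\bf 55} (1976), 209-212.

[FV26]\, {\it Fino-Vezzoni Conjecture in Arbitrary Dimension} --- arXiv:2612.25977.

[FX14]\, J. Fu, J. Xiao --- {\it Relations between the K\"ahler Cone and the Balanced Cone of a K\"ahler Manifold} --- Adv. Math. {\bf 263} (2014), 230-252.

[Har74]\, R. Harvey --- {\it Removable Singularities of Cohomology Classes in Several Complex Variables} --- Amer. J. Math. {\bf 96} (1974), 498-504.

[L\'ar98]\, F. L\'arusson --- {\it Compact Quotients of Large Domains in Complex Projective Space} --- Ann. Inst. Fourier {\bf 48} (1998), 223-246.

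[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[MO19]\, C. Miebach, K. Oeljeklaus --- {\it Schottky Groups Acting on Homogeneous Rational Manifolds} --- J. Reine Angew. Math. {\bf 753} (2019), 23-56.

[Nay97]\, S. Nayatani --- {\it Patterson-Sullivan Measure and Conformally Flat Metrics} --- Math. Z. {\bf 225} (1997), 115-131.

[Nor86]\, M. V. Nori --- {\it The Schottky Groups in Higher Dimensions} --- Contemp. Math. {\bf 58}, Part I (1986), 195-197.

[Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143} (2015).

[Ros56]\, M. Rosenlicht --- {\it Some Basic Theorems on Algebraic Groups} --- Amer. J. Math. {\bf 78} (1956), 401-443.

[Shi68]\, B. Shiffman --- {\it On the Removal of Singularities of Analytic Sets} --- Michigan Math. J. {\bf 15} (1968), 111-120.

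[ST26]\, {\it The Verification of the Streets-Tian Conjecture} --- arXiv:2612.28035.

[SY88]\, R. Schoen, S.-T. Yau --- {\it Conformally Flat Manifolds, Kleinian Groups and Scalar Curvature} --- Invent. Math. {\bf 92} (1988), 47-71.

[Tia90]\, G. Tian --- {\it On a Set of Polarized K\"ahler Metrics on Algebraic Manifolds} --- J. Diff. Geom. {\bf 32} (1990), 99-130.

[Tom10]\, M. Toma --- {\it A Note on the Cone of Mobile Curves} --- C. R. Math. Acad. Sci. Paris {\bf 348} (2010), 71-73.

[Tw26]\, {\it On Twisted Constants of the Form-Type Calabi-Yau Equation I} --- arXiv:2612.46905.

[WN19]\, D. Witt Nystr\"om --- {\it Duality between the Pseudoeffective and the Movable Cone on a Projective Manifold} (with an appendix by S. Boucksom) --- J. Amer. Math. Soc. {\bf 32} (2019), 675-689.

\end{document}
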